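\documentclass[leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\Pdv}{\mathbb P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Hg}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\Bo}{\mathfrak B}
\newcommand{\Sy}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\|#1\|}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\Large\bf A Necessary and Sufficient Condition for the Well-Posedness of the Linearized Free Boundary Problem of Incompressible Ideal Magnetohydrodynamics}
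\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the linearized free boundary problem of incompressible ideal magnetohydrodynamics in a bounded domain of $\R^n$ is well-posed. The Taylor coefficient $a$ may vanish and change sign. The coefficients are smooth, and the boundary, $a$ and the boundary values of the magnetic field $B$ are assumed real analytic near the points of degeneracy. For $n\ge3$, the problem is well-posed in $C^\infty$ if and only if $a\ge0$. For $n=2$, it is well-posed if and only if $\int_0^T\max(-a,0)\,dt\le C|B|$ along every boundary particle. The solutions then obey Sobolev estimates with a fixed loss of derivatives. Examples show that neither the loss nor the analyticity can be dropped. The proof reduces the problem to Klein--Gordon systems along single magnetic lines, for which we construct a weighted energy from the complex zeros of $a$.
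\end{abstract}
\tableofcontents

\section{Introduction}

We consider a perfectly conducting incompressible fluid which fills a moving bounded domain $\Omega_t\subset\R^n$, $n\ge2$. Its velocity $v$, magnetic field $H$ and total pressure $p$ solve the ideal magnetohydrodynamics (MHD) equations
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&v_t+v\cdot\nabla v+\nabla p=H\cdot\nabla H,\\
&H_t+v\cdot\nabla H=H\cdot\nabla v,\\
&\dv v=\dv H=0,
\end{aligned}\right.\qquad\text{in }\Omega_t,\quad 0\le t\le T,
\end{equation}
where the permeability has been absorbed into $H$. The boundary $\Gamma_t=\D\Omega_t$, with outer unit normal $\mathcal N$, is transported by $v$, and
\begin{equation}\label{bc}
p=0,\qquad H\cdot\mathcal N=0\qquad\text{on }\Gamma_t .
\end{equation}
The function $a=-\nabla_{\mathcal N}p$ on $\Gamma_t$ is called the Taylor coefficient. Hao and Luo \cite{HL21} linearized \eqref{mhd}--\eqref{bc} in Lagrangian coordinates on a ball. They proved that the linearized problem is well-posed in Sobolev spaces under the Taylor sign condition
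\begin{equation}\label{strict}
a\ge c_0>0 .
\end{equation}

In this paper, we replace \eqref{strict} by the exact condition. Let $\Gamma=\Gamma_0$, let $B$ be the initial magnetic field, regard $a$ as a function on $[0,T]\times\Gamma$ through the Lagrangian coordinates, and put $a_-=\max(-a,0)$. The condition is
\begin{equation}\tag{T}\label{T}
\left\{\begin{aligned}
&a\ge0\ \text{ on }[0,T]\times\Gamma, &&\text{if } n\ge3,\\
&\int_0^Ta_-(t,y)\,dt\le C|B(y)|\ \text{ for all }y\in\Gamma\text{ and some }C, &&\text{if } n=2.
\end{aligned}\right.
\end{equation}
Define the degenerate set $Z\subset[0,T]\times\Gamma$ by $Z=\{a=0\}$ if $n\ge3$, and by $Z=\{a=0,\ B=0\}$ if $n=2$. Besides smoothness, we assume only that
\begin{equation}\tag{A}\label{A}
\Gamma,\ B|_\Gamma\text{ and }a\text{ are real analytic near each point of }Z.
\end{equation}
At $t=0$ and $t=T$ this means that $a$ extends analytically. The assumption is void if $Z$ is empty. It does not concern the interior of the fluid, the initial data of the linearized problem or its source term.

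Our main result, Theorem \ref{thm.main}, says that under \eqref{A} \emph{the linearized problem is well-posed in $C^\infty$ if and only if \eqref{T} holds}. In that case the solutions satisfy $H^r$ estimates with a loss of derivatives which does not depend on $r$. The domain is any smooth bounded domain, and the order of vanishing and the shape of $Z$ are arbitrary. Proposition \ref{prop.sharp} shows that the loss does occur, and that the equivalence is false without \eqref{A}. We do not find the smallest loss, and we make no claim on the nonlinear problem.

The form of \eqref{T} is explained by the dispersion relation $\tau^2=(B\cdot\xi)^2+a|\xi|$ of the surface waves. For $n\ge3$ there is always a tangential frequency $\xi$ with $B\cdot\xi=0$. For $n=2$ the largest growth rate is of size $a_-/|B|$, and \eqref{T} asks that its time integral be bounded. The difficulty is to pass from frozen to variable coefficients. The usual energy estimate needs $\D_ta\le Ca$, which fails where $a$ leaves zero. Moreover, the waves travel along the magnetic lines and cross the zeros of $a$, these zeros may themselves move at the Alfv\'en speed, and the surface waves are coupled to the Alfv\'en waves in the interior.

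We use the flow parameter $s$ of $B$ as an additional variable. Then we conjugate the equation by a weight in phase space which freezes $a$ on one magnetic line. At frequency $\lambda$, this leaves a system in the two variables $(t,s)$ with the mass term $\lambda a$. We estimate it with a timelike multiplier which follows those zeros of $a$ that are slower than the Alfv\'en waves, and with a weight which decreases across the faster ones. The total growth is a fixed power of $\lambda$.

We now discuss the earlier work. For the Euler equations, the linearized problem under \eqref{strict} was solved by Lindblad \cite{L03}, and the sharp nonlinear theory is in \cite{IPTT1}. For MHD under \eqref{strict}, a priori estimates were given in \cite{HL14} and local existence for a flat initial domain in \cite{GW}. Ifrim, Pineau, Tataru and Taylor \cite{IPTT2} proved nonlinear well-posedness in general domains for all Sobolev exponents above $n/2+1$, and Hao and Yang \cite{HY} removed the additional regularity along the field for $n=3$ and exponents in $(5/2,4)$. For $n=2$, Liu and Luo \cite{LL} showed that \eqref{strict} is not needed if the magnetic field vanishes nowhere on the boundary. Proposition \ref{prop.nondeg} below is the linear counterpart of these results. Ill-posedness was studied at rotating states with $a<0$ by Ebin \cite{Ebin}, by Hao and Luo \cite{HL20} and by Hao \cite{Hao1,Hao2}, and for frozen coefficients by Trakhinin \cite{Tr}. For the rotating disc of \cite{HL20} with nonzero field, our criterion gives well-posedness of \eqref{lin}, in agreement with the dispersion relation in \cite{LL}. For planar water waves, Wu \cite{Wu} allowed $a$ to vanish at singular points of the surface, and Su \cite{Su} allowed it to change sign in the Gevrey class of order two. We know of no earlier well-posedness result for \eqref{lin} with a general nonempty $Z$, and the integral condition in \eqref{T} appears to be new.

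Several ideas come from the theory of weakly hyperbolic equations. Regularized energies with logarithmic growth go back to Colombini, Jannelli and Spagnolo \cite{CJS}. Weights adapted to the zeros of an analytic coefficient were used by Nishitani \cite{N80} in one space dimension. The length scale $\ell$ in Section \ref{sec.KG} is of Fefferman--Phong type \cite{F}, and the use of iterated commutators follows Beals \cite{Be}. The proof of necessity follows the scheme of Lax and Mizohata \cite{Lax,Miz}, and the second example in Proposition \ref{prop.sharp} adapts that of Colombini and Spagnolo \cite{CS}.

The paper is arranged as follows. We reformulate the linearized equation in Section \ref{sec.lin} and solve it in the nondegenerate case in Section \ref{sec.nondeg}. The localization is carried out in Section \ref{sec.loc}, and the estimate along a magnetic line is proved in Section \ref{sec.KG}. We derive the a priori estimates under \eqref{T} in Section \ref{sec.apriori}, and construct growing solutions when \eqref{T} fails in Section \ref{sec.grow}. The main result and the examples are in Section \ref{sec.main}. The appendix contains the facts on analytic functions that we need.

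\section{Lagrangian coordinates and the reformulation of the linearized equation}\label{sec.lin}

\subsection{The linearized equation}

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary $\Gamma$ and Euclidean outer unit normal $\nu$. Let $x(t,y)$ be the Lagrangian map and $P(t,y)=p(t,x(t,y))$. As in the main theorem of \cite{HL21}, we do not require that $(x,P,B)$ solve \eqref{mhd}. We assume throughout that $x,P,B$ are smooth on $[0,T]\times\overline\Omega$, that $x(t,\cdot)$ is an embedding with Jacobian one, that $B$ is independent of $t$, and that
\[
P|_\Gamma=0,\qquad \dv B=0,\qquad B\cdot\nu|_\Gamma=0 .
\]
Let $g=(\D x)^T\D x$ be the metric. For a vector field $W$ write $W_\nu=W\cdot\nu|_\Gamma$ and $\Lie_BW=[B,W]$. Define
\begin{align*}
\Pdv W&=W-g^{-1}\D q, &&\dv(g^{-1}\D q)=\dv W,\quad q|_\Gamma=0,\\
\Hg f&=g^{-1}\D q, &&\dv(g^{-1}\D q)=0,\quad q|_\Gamma=f .
\end{align*}
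The Dirichlet--Neumann operator $\Lambda f=(\Hg f)_\nu$ is symmetric and nonnegative on $L^2(\Gamma)$. It is a classical pseudodifferential operator with principal symbol $|\nu|_g|\xi|_g$, where $|\nu|_g$ is the length of the conormal and $|\xi|_g$ is taken in the induced metric of $\Gamma$.

The unknown in \cite{HL21} is the divergence-free field $W=(\D x)^{-1}\delta x$. Since $W\cdot\D P=-a|\nu|_g^{-1}W_\nu$ on $\Gamma$, the linearized problem \cite[(5.1)]{HL21} reads
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\ddot W-\Lie_B^2W+\Hg\big(a|\nu|_g^{-1}W_\nu\big)+\Pdv\big(M_1\dot W+M_2\Lie_BW\big)=F,\\
&\dv W=0,\qquad W|_{t=0}=W_0,\quad \dot W|_{t=0}=W_1 .
\end{aligned}\right.
\end{equation}
Here $M_1,M_2$ are smooth matrices determined by $x$ and $B$, whose form plays no role. We treat $a$ as an independent coefficient, so that it can be replaced by $a+\eps$.

\begin{definition}\label{def.wp}
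The problem \eqref{lin} is \emph{well-posed} if, for every $T'\in(0,T]$ and all smooth divergence-free $W_0,W_1,F$, it has exactly one smooth solution on $[0,T']\times\overline\Omega$.
\end{definition}

We write $\norm{\cdot}_r$ for the $H^r$ norm on $\Omega$ or $\Gamma$. For integers $r\ge0$, let
\[
\En_r(t)=\norm{W(t)}_r+\norm{\dot W(t)}_r+\norm{\Lie_BW(t)}_r .
\]
Let $\Phi_s$ be the flow of $B$. It preserves $\Omega$, $\Gamma$ and the volume, and $\Phi_s^*=e^{s\Lie_B}$ is a group on $H^r(\Omega)$. Since $\D_t^2-\Lie_B^2=(\D_t\mp\Lie_B)(\D_t\pm\Lie_B)$, Duhamel's formula and Gronwall's inequality give, without any condition on $a$,
\begin{equation}\label{crude}
\En_r(t)\le C_r\Big(\En_r(t_0)+\int_{t_0}^t\big(\norm{F}_r+\norm{W_\nu}_{r+1/2}\big)\,d\tau\Big).
\end{equation}
So it is enough to estimate $W_\nu$.

\subsection{The variable along the magnetic lines}

For $|s|\le T+1$, put $\mathbf W(t,s)=\Phi_s^*W(t)$ and $\mathbf F=\Phi_s^*F$, and let $D_\pm=\D_t\pm\D_s$. Then $\mathbf W$ solves \eqref{lin} with $\Lie_B$ replaced by $\D_s$ and all coefficients replaced by their pull-backs. From now on $g,\Pdv,\Hg,\Lambda$ depend on $(t,s)$ in this way, and
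\[
a(t,s,y)=a(t,\Phi_s(y)).
\]
We separate the boundary part of $\mathbf W$. Let $R=(1-\Delta_\Gamma)^{1/4}$ and $E=\Hg(\Lambda+1)^{-1}R$, and put
\[
U=(u,w),\qquad u=R^{-1}\mathbf W_\nu,\qquad w=\mathbf W-Eu .
\]
Define $F^\flat$ from $\mathbf F$ by the same formula. A divergence-free field in $H^r(\Omega)$ has its normal trace in $H^{r-1/2}(\Gamma)$. Hence, with $\norm U_r=\norm u_r+\norm w_r$, we have for every $s$
\begin{equation}\label{equiv}
\norm{U}_r+\norm{\D_tU}_r+\norm{\D_sU}_r\approx\En_r(t),\qquad \norm{F^\flat}_r\lesssim\norm F_r .
\end{equation}
Taking the normal trace of the equation produces the operator
\[
A=R^{-1}\Lambda\,a|\nu|_g^{-1}R,\qquad\text{with principal symbol } a(t,s,y)|\xi|_g .
\]
In the equation for $w$, the terms containing $a$ combine to
$\Hg(a|\nu|_g^{-1}Ru)-EAu=\Hg(\Lambda+1)^{-1}a|\nu|_g^{-1}Ru$, which is of order zero. Thus
\begin{equation}\label{sys}
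D_+D_-U+c_+D_+U+c_-D_-U+c_0U+(Au,0)=F^\flat .
\end{equation}
The operators $c_\pm,c_0$ depend smoothly on $(t,s)$ and are bounded on $H^r(\Gamma)\oplus H^r(\Omega)$, $r\ge0$. They are sums of products of smooth multiplications, pseudodifferential operators on $\Gamma$, the operators $\Hg$, $\Pdv$, $(\Pdv\,\cdot)_\nu$, and their derivatives in $(t,s)$.

The Lie derivative of an $(n-1)$-form commutes with restriction to $\Gamma$, so $(\Lie_BW)_\nu=\dv_\Gamma(W_\nu B)$. Therefore
\begin{equation}\label{constraint}
\D_su=\Bo u,\qquad \Bo=R^{-1}\dv_\Gamma(B\,R\,\cdot),
\end{equation}
and $\Bo$ differs from $B\cdot\D$ by an operator of order zero.

\begin{remark}\label{rem.2d}
For $n=2$, write $B=b(y)\D_y$ on $\Gamma$, with $y$ the arc length. An operator with principal symbol $e(t,s,y)b(y)|\xi|_g$, $e$ smooth, has the form $T_0\Bo+T_0'$ with $T_0,T_0'$ of order zero. By \eqref{constraint}, we may therefore change $a(t,s,y)$ in \eqref{sys} by any smooth multiple of $b$, at the cost of changing $c_\pm$ and $c_0$.
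\end{remark}

\section{The energy estimates in the nondegenerate case}\label{sec.nondeg}

The following statement contains the estimate of \cite{HL21} for smooth coefficients. It will provide our approximate solutions.

\begin{proposition}\label{prop.nondeg}
Suppose that $a>0$ on $[0,T]\times\Gamma$, or that $n=2$ and $a>0$ wherever $B=0$. Then \eqref{lin} is well-posed, and for all $r\ge0$
\begin{equation}\label{noloss}
\En_r(t)+\norm{W_\nu(t)}_r\le C_r\Big(\En_r(0)+\norm{W_\nu(0)}_r+\int_0^t\norm F_r\,d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $a'=a$ in the first case and $a'=a+Cb^2$ in the second, so that $a'>0$. Let $A'(t,s)$ be a positive self-adjoint operator with principal symbol $a'|\xi|_g$.

For $0\le\delta\le1$, let $J=e^{\delta\Delta_\Gamma}$, and replace $a|\nu|_g^{-1}$ in \eqref{lin} by $Ja|\nu|_g^{-1}J$. For $\delta>0$ this term is bounded on every $H^r$, and iteration in Duhamel's formula gives a smooth divergence-free solution. Its $U$ satisfies \eqref{sys} with $A$ replaced by $J_s^*A'J_s$, where we use Remark \ref{rem.2d} in the second case. Here $J_s$ is the conjugate of $J$ by the flow. It is independent of $t$ and bounded, uniformly in $\delta$, among operators of order zero. The operators $c_\pm,c_0$ and $[R^{2r},J_s^*A'J_s]R^{-2r}$ are also bounded uniformly in $\delta$. Let
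\[
\mathfrak E(t)=\int_{|s|\le1+T-t}\Big(\norm{\D_tU}_r^2+\norm{\D_sU}_r^2+\norm U_r^2+\langle A'J_sR^{2r}u,J_sR^{2r}u\rangle\Big)ds,
\]
where we use Hilbert norms with $\norm u_r=\norm{R^{2r}u}_0$. The flux through the sides is outgoing, and $\D_tA'\le CA'$. So $\dot{\mathfrak E}\le C\mathfrak E+C\norm F_r\mathfrak E^{1/2}$. For $\delta=0$ this gives \eqref{noloss} and uniqueness. For $\delta>0$ it bounds every $\En_r$ uniformly, and the equation then bounds all time derivatives. A subsequence converges to a smooth solution as $\delta\to0$.
\end{proof}

\section{Localization in phase space}\label{sec.loc}

\subsection{The conjugating operator}

Take coordinates $y\in\R^{n-1}$ on a piece of $\Gamma$ in which $dS=dy$. Fix $\delta>0$ and an integer $K\ge2$. Consider a point $(y_0,\xi_0)$ with $\lambda=|\xi_0|$ large, and two widths $\varrho,\vartheta$ with
\begin{equation}\label{widths}
\varrho\lesssim\lambda^{-\delta},\qquad\vartheta\le\lambda/20,\qquad\varrho\vartheta\gtrsim\lambda^{\delta}.
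\end{equation}
We always write $\gamma=\log\lambda$, and $C_K$ denotes constants which may depend on $K$.

Let $\Sy$ be the class of operators whose symbols satisfy $|\D_y^\alpha\D_\xi^\beta q|\lesssim\varrho^{-|\alpha|}\vartheta^{-|\beta|}$ uniformly in the parameters, modulo smoothing operators of size $O(\lambda^{-\infty})$. By the standard calculus \cite[Ch.~18]{H}, $\Sy$ is an algebra of uniformly $L^2$-bounded operators, and $[\Sy,\Sy]\subset(\varrho\vartheta)^{-1}\Sy$.

Let $0\le\chi\le1$ be smooth, equal to one on the unit ball and supported in the ball of radius two. For $j=-1,0,1$, put
\[
\Theta_j=\chi\Big(\frac{y-y_0}{3^j\varrho}\Big)\chi\Big(\frac{-i\D_y-\xi_0}{3^j\vartheta}\Big)\chi\Big(\frac{y-y_0}{3^j\varrho}\Big),\qquad\Theta=\Theta_0 .
\]
Then $0\le\Theta_j\le1$ and $\Theta_j(1-\Theta_{j+1})=O(\lambda^{-\infty})$. The product of $\Theta_j$ with a classical operator of order $k$ lies in $\lambda^k\Sy$.

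In a collar of $\Gamma$, choose a transversal coordinate $z$ so that the volume element is $dS\,dz$. On functions and Cartesian components in $\Omega$, let $\Theta$ act as $\zeta(z)\Theta$, where $0\le\zeta\le1$ is a cutoff equal to one near $z=0$. Then $\Theta$ is self-adjoint on $\mathbb H=L^2(\Gamma)\oplus L^2(\Omega;\mathbb C^n)$, with $0\le\Theta\le1$, and it commutes with restriction to $\Gamma$. We denote the norm of $\mathbb H$ and of its two factors by $|\cdot|$, and define
\[
Q=\lambda^{K(\Theta-1)},\qquad \lambda^{-K}\le Q\le1 .
\]
Both $(Q-\lambda^{-K})/\Theta$ and $(1-Q)/(1-\Theta)$ are functions of $\Theta$ bounded by $K\gamma$. It follows that
\begin{equation}\label{Qprop}
\Theta_{-1}Q=\Theta_{-1}+O(\lambda^{-\infty}),\qquad\norm{Q(1-\Theta_1)}\le C_K\lambda^{-K},\qquad|QU|\le C_K\lambda^{1-K}\norm U_K,
\end{equation}
where the first two relations are on $L^2(\Gamma)$.

\begin{lemma}\label{lem.conj}
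Let $c$ be one of $c_\pm,c_0$ or of their derivatives in $(t,s)$, or let $c\in\Sy$. Then $\norm{QcQ^{-1}-c}\le C_K\gamma/(\varrho\vartheta)$.
\end{lemma}

\begin{proof}
The operator $\Theta$ is uniformly bounded on $H^\sigma(\Gamma)$, $L^2(\Omega)$, $H^1(\Omega)$, $H^1_0(\Omega)$ and $H^{-1}(\Omega)$. Call a smooth family of bounded operators between such spaces \emph{pseudolocal} if it and its $(t,s)$-derivatives satisfy $\norm{\ad_\Theta^jc}\le C_j(\varrho\vartheta)^{-j}$ for all $j$. This property is preserved by sums, products, adjoints and inverses.

By the calculus, it holds for classical operators of order $k$ from $H^{\sigma+k}(\Gamma)$ to $H^\sigma(\Gamma)$, and for smooth multiplications on $L^2(\Omega)$. It is trivial for the trace $H^1(\Omega)\to H^{1/2}(\Gamma)$. It also holds for $\D:H^1(\Omega)\to L^2(\Omega)$. Indeed, the tangential derivatives are covered by the calculus, and $[\zeta\Theta,\D_z]=-\zeta'\Theta$ has norm $O(\lambda^{-1})=O((\varrho\vartheta)^{-1})$ from $H^1$ to $L^2$, with a further factor $(\varrho\vartheta)^{-1}$ from each later commutator.

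Hence the isomorphism $q\mapsto(\dv g^{-1}\D q,\,q|_\Gamma)$ from $H^1$ to $H^{-1}\oplus H^{1/2}$ is pseudolocal, and so are its inverse, $\Pdv$ and $\Hg$. By Green's formula, $(\Pdv\,\cdot)_\nu$ is the adjoint of $g\Hg$. Thus $c_\pm,c_0$ are pseudolocal on $\mathbb H$.

In all cases, Taylor's formula for $\tau\mapsto e^{\tau K\gamma\Theta}ce^{-\tau K\gamma\Theta}$ gives
\[
\norm{QcQ^{-1}-c}\le\sum_{1\le j<k}C_j\Big(\frac{K\gamma}{\varrho\vartheta}\Big)^j+C_k\lambda^K\Big(\frac{K\gamma}{\varrho\vartheta}\Big)^k .
\]
We take $k$ large and use \eqref{widths}.
\end{proof}

\subsection{Freezing the Taylor coefficient}

\begin{lemma}\label{lem.freeze}
Let $T_1(t,s)$ be a smooth family of classical operators of order one on $\Gamma$, with principal symbol $f(t,s,y)\sigma(t,s,y,\xi)$, where $f$ and $\sigma$ are real. Put $\sigma_0=\sigma(t,s,y_0,\xi_0)/\lambda$. There is a self-adjoint $S(t,s)$, independent of $K$ and uniformly bounded with its first derivatives, such that $\norm{S-\sigma_0}\le C(\varrho+\vartheta/\lambda)$ and
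\[
|QT_1u-\lambda fSQu|\le C_K\Big(\frac{\gamma\lambda|f|}{\varrho\vartheta}+\lambda\varrho|\D_yf|+\lambda\varrho^2+1\Big)|Qu|+C_K\lambda^{1-K}\norm u_1 ,
\]
where $f$ and $\D_yf$ are evaluated at $(t,s,y_0)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ have principal symbol $\sigma$. Put $S=\sigma_0+\re[\Theta_1(\Sigma/\lambda-\sigma_0)]$, where $\re$ denotes the self-adjoint part. Since $\Theta_1(\Sigma/\lambda-\sigma_0)\in(\varrho+\vartheta/\lambda)\Sy$, the bounds on $S$ hold. Write $f_0=f(t,s,y_0)$ and $f_1=|\D_yf(t,s,y_0)|$. Then
\[
\Theta_1T_1=\lambda f_0\big(S-\sigma_0(1-\Theta_1)\big)+T',
\]
where
\[
T'=\Theta_1(f-f_0)\Sigma+\Theta_1(T_1-f\Sigma)+f_0(\Theta_1\Sigma-\re\Theta_1\Sigma)\in\Big(\lambda\varrho f_1+\lambda\varrho^2+1+\frac{\lambda|f_0|}{\varrho\vartheta}\Big)\Sy .
\]
Now apply $Q$. The terms containing $Q(1-\Theta_1)$ are estimated by \eqref{Qprop}, and Lemma \ref{lem.conj} moves $Q$ past $S$ and $T'$.
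\end{proof}

We apply $Q$ to \eqref{sys} and use Lemma \ref{lem.freeze} with $f=a$ and $\sigma=|\xi|_g$. Then $V=QU=(\varphi,\psi)$ solves
\begin{equation}\label{locsys}
D_+D_-V+\tilde c_+D_+V+\tilde c_-D_-V+(mS\varphi,0)=QF^\flat+f,\qquad m(t,s)=\lambda a(t,s,y_0),
\end{equation}
where $\tilde c_\pm=Qc_\pm Q^{-1}$ and, with $a$ and $\D_ya$ evaluated at $(t,s,y_0)$,
\begin{equation}\label{locerr}
|f|\le C_K\Big[|V|+\Big(\frac{\gamma|m|}{\varrho\vartheta}+\lambda\varrho|\D_ya|+\lambda\varrho^2\Big)|\varphi|+\lambda^{1-K}\norm u_1\Big].
\end{equation}
By Lemma \ref{lem.conj}, once $\lambda$ is large in terms of $K$, the $C^1$ bounds of $\tilde c_\pm$ do not depend on $K$.

\section{The weighted energy estimates along a magnetic line}\label{sec.KG}

Let $\mathfrak a(t,s,z)\ge0$ be defined for $t\in[0,T]$ near $t_*$, for $s$ near $0$, and for a parameter $z$ near $z_*$ in a Euclidean space or half-space. Assume that $\mathfrak a$ is either smooth and positive, or the restriction of an analytic function. Put $m=\lambda\mathfrak a$. Fix a small $\delta>0$, let $|z-z_*|\le\delta$ and $[t_0,t_1]\subset[0,T]\cap[t_*-\delta,t_*+\delta]$, and put
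\[
I_t=\{s:|s|\le3\delta-(t-t_0)\}.
\]
Let $V=(\varphi,\psi)$ be smooth, with values in a sum of two Hilbert spaces. Suppose that for $t_0\le t\le t_1$ and $s\in I_t$
\begin{equation}\label{KG}
\begin{gathered}
D_+D_-V+c_+D_+V+c_-D_-V+(mS\varphi,0)=f,\\
|f|\le f_*+\gamma\big(m^{1/2}|\varphi|+\gamma|V|\big).
\end{gathered}
\end{equation}
In this section, $c_\pm$ and $S$ are any operators which are bounded by $M$ together with their first derivatives, with $S=S^*\ge1/M$. Implicit constants depend only on $\mathfrak a$, $\delta$ and $M$.

\subsection{Construction of the multiplier}

By Lemma \ref{lem.prep} and the uniform finiteness recalled in the appendix, $[t_0,t_1]$ splits into a bounded number of open intervals and points. On each interval,
\begin{equation}\label{factor}
m(t,s)=\mathsf c(t)\,\mathsf e(t,s)\prod_{j=1}^k|s-r_j(t)|,\qquad 0\le\mathsf c\lesssim\lambda,\quad k\le d,
\end{equation}
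with bounded complex $r_j$, with $\mathsf e\approx1$, and with $|\nabla\mathsf e|\lesssim1+|\mathsf v'(t)|$ for a bounded vector function $\mathsf v$. If $\mathfrak a>0$, we take $k=0$, $\mathsf c=\lambda$ and $\mathsf e=\mathfrak a$.

Define $\ell(t,s)\in(0,1]$ by
\begin{equation}\label{ell}
\ell\Big(1+\mathsf c\prod_{j=1}^k\big(|s-r_j|^2+\ell^2\big)^{1/2}\Big)=1 .
\end{equation}
Then $\ell\gtrsim1/\lambda$ for bounded $s$. The derivative of the left side with respect to $\ell$ is at least $1/\ell$. So, for any first order derivative $D$ in $(t,s)$,
\begin{equation}\label{Dell}
|D\ell|\le\ell^2|D\mathsf c|\prod_{j\le k}\big(|s-r_j|^2+\ell^2\big)^{1/2}+\ell\sum_{j\le k}\frac{|D(s-r_j)|}{(|s-r_j|^2+\ell^2)^{1/2}} .
\end{equation}
In particular $|\D_s\ell|\le d$. We add the two endpoints of $I_t$ to the list of the $r_j$, as $r_{k+1}$ and $r_{k+2}$. For $j\le k+2$, put
\[
x_j=\re r_j,\qquad\sigma_j(t)=|\im r_j|+\ell(t,x_j),\qquad\rho_j=\big((s-x_j)^2+\sigma_j^2\big)^{1/2}.
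\]
Since $\ell$ is Lipschitz in $s$, we have
\begin{equation}\label{rho}
\rho_j\approx|s-r_j|+\ell,\qquad\frac1\ell\approx1+\mathsf c\prod_{j\le k}\rho_j\gtrsim1+m .
\end{equation}

The functions just introduced are definable in $(t,z,\lambda)$. After a further bounded subdivision, we may thus assume the following on each interval. Each index $j$ is either \emph{slow}, which means $|x_j'|<1$, or \emph{fast}, which means that $|x_j'|\ge1$ with a constant sign. The $x_j$ are $C^2$. The components of $\mathsf v$, and the functions
\[
\mathsf c,\qquad x_i-x_j,\qquad\im r_j,\qquad\sigma_j,\qquad 1\pm x_j'\ \ (j\text{ slow}),
\]
are $C^1$, monotone and of constant sign. The indices $k+1$ and $k+2$ are fast. We now work on one such interval. Summing over the functions $q$ of the displayed list, put
\begin{equation}\label{h}
h(t)=\gamma+|\mathsf v'|+\sum_q\frac{|q'|}{|q|+1/\lambda},\qquad\text{so that}\qquad\int h\,dt\lesssim\gamma .
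\end{equation}
Then $|x_i'-x_j'|\lesssim h(\rho_i+\rho_j)$ and $|\im r_j'|+|\sigma_j'|\lesssim h\sigma_j$. For slow $j$, we also have $|x_j''|\lesssim h(1\pm x_j'+\ell)$ for both signs.

With sums over the slow indices, define
\[
\theta=\sum_j\omega_jx_j',\qquad\omega_j=\frac{\rho_j^{-2}}{\sum_i\rho_i^{-2}},
\]
and put $\theta=0$ if there is no slow index. Our multiplier is
\[
X=\alpha_+D_++\alpha_-D_-=2(1+\ell)\D_t+2\theta\D_s,\qquad\alpha_\pm=1\pm\theta+\ell\in[\ell,3].
\]
With sums over the fast indices, define
\[
\mu=\sum_j\frac1{\rho_j},\qquad\kappa_\pm=\sum_j\frac{|x_j'\mp1|}{\rho_j},\qquad\kappa=\alpha_+\kappa_++\alpha_-\kappa_- .
\]
Note that $|\kappa_+-\kappa_-|\le2\mu\le\kappa_++\kappa_-$ and $\mu\lesssim1/\ell$. At the endpoints of $I_t$ we have $\mu\ge1/\ell$.

\begin{lemma}\label{lem.mult}
We have $|\D_s\theta|\lesssim h$, and
\begin{align}
|D_\pm\alpha_+|+|D_\pm\alpha_-|&\lesssim h\alpha_\mp+\ell\kappa_\pm,\label{Dalpha}\\
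|Xm|+|X\mu|&\lesssim(h+\kappa)(m+\mu)+h/\ell.\label{Xm}
\end{align}
\end{lemma}

\begin{proof}
For slow $i,j$ we have $\omega_i\rho_i\le\rho_j$. Hence
\begin{equation}\label{follow}
|\theta-x_j'|\le\sum_i\omega_i|x_i'-x_j'|\lesssim h\rho_j .
\end{equation}
As $\sum_j\omega_j(x_j'-\theta)=0$, we get $\D_s\theta=-2\sum_j\omega_j(x_j'-\theta)\D_s\rho_j/\rho_j=O(h)$.

Let $X_0=\D_t+\theta\D_s$. By \eqref{follow}, $|X_0\rho_j|\lesssim h\rho_j$ for slow $j$, and so $|X_0\omega_j|\lesssim h\omega_j$. Differentiating $1\pm\theta=\sum_j\omega_j(1\pm x_j')$ gives $|X_0\theta|\lesssim h\alpha_\pm$ for both signs. Since $D_\pm=X_0\pm(1\mp\theta)\D_s$, it follows that $|D_\pm\theta|\lesssim h\alpha_\mp$. Next, \eqref{Dell} and \eqref{follow} give
\[
|D_\pm\ell|\lesssim\ell\Big(h+\kappa_\pm+\sum_{j\text{ slow}}\frac{1\mp x_j'}{\rho_j}\Big)\lesssim\ell(h+\kappa_\pm)+(1\mp\theta).
\]
This proves \eqref{Dalpha}.

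For fast $j$ we have $|X(s-r_j)|+|X\rho_j|\lesssim(h+\kappa)\rho_j$, which bounds $X\mu$. To bound $Xm$, we differentiate \eqref{factor}. The derivatives of $\mathsf c$ and $\mathsf e$ contribute $O(h/\ell)$. Let $m_j=\mathsf c\prod_{i\ne j}|s-r_i|$, so that $m_j\lesssim1/(\ell\rho_j)$ by \eqref{rho}. For slow $j$, \eqref{follow} gives $|X(s-r_j)|\lesssim h\rho_j$, and this factor contributes $O(h/\ell)$. For fast $j$, we claim that $m_j\lesssim(m+\mu)/\rho_j$. If $|s-r_j|\ge\ell$, then $m_j\approx m/\rho_j$. Otherwise $\rho_j\approx\ell$ and $m_j\lesssim\rho_j^{-2}\le\mu/\rho_j$. This proves \eqref{Xm}.
\end{proof}

\subsection{The weight and a Poincar\'e inequality}

Let $C_2\gg C_1\ge1$ be constants to be chosen. With the time integral starting at the left end of the interval, put
\[
\Psi=C_1\sum_{j\text{ fast}}\operatorname{sgn}(x_j')\operatorname{arsinh}\frac{x_j-s}{\sigma_j}+C_2\int^th\,d\tau,
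\]
\[
p_\pm=C_1\kappa_\pm+C_2h,\qquad p=\alpha_+p_++\alpha_-p_-\approx C_1\kappa+C_2h .
\]
For fast $j$, both numbers $x_j'\mp1$ vanish or have the sign of $x_j'$. Thus $D_\pm\Psi=p_\pm+O(C_1h)$, and
\begin{equation}\label{Psi}
\tfrac12p_\pm\le D_\pm\Psi\le2p_\pm,\qquad|\D_s\Psi|\lesssim C_1/\ell,\qquad|\Psi|\lesssim C_2\gamma .
\end{equation}
Also $|p_+-p_-|\lesssim C_1/\ell$, and therefore
\begin{equation}\label{ellp}
\ell p=\ell(\alpha_++\alpha_-)p_\mp+\ell\alpha_\pm(p_\pm-p_\mp)\lesssim\alpha_\pm p_\mp .
\end{equation}

\begin{lemma}\label{lem.poincare}
For $q=1$ and for $q=p$, with a constant which depends on $C_1$ but not on $C_2$,
\[
\int_{I_t}e^{-\Psi}q\,\frac{|\varphi|^2}\ell\,ds\le C(C_1)\int_{I_t}e^{-\Psi}q\,\big(\ell|\D_s\varphi|^2+(1+m)|\varphi|^2\big)ds .
\]
\end{lemma}

\begin{proof}
Cover $I_t$, with bounded overlap, by subintervals $I$ whose length is a small fixed multiple of the value of $\ell$ at one of their points. On such an $I$, each of $\ell$, $\rho_j$ and $p_\pm$ is comparable to a constant, and $\Psi$ varies by $O(C_1)$. The function $p$ is also comparable to a constant. Indeed, for $s,s'\in I$,
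\begin{align*}
p(s')\lesssim\sum_\pm\alpha_\pm(s')p_\pm(s)&=p(s)+\big(\theta(s')-\theta(s)\big)(p_+-p_-)(s)+\big(\ell(s')-\ell(s)\big)(p_++p_-)(s)\\
&\lesssim p(s)+C_1h+\ell(s)(p_++p_-)(s)\lesssim p(s).
\end{align*}
On a subset $I'\subset I$ of at least half the measure, we have $|s-x_j|\gtrsim\ell$ for all $j$. There $1+m\approx1/\ell$ by \eqref{rho}. It remains to use $\int_I|\varphi|^2\lesssim\int_{I'}|\varphi|^2+|I|^2\int_I|\D_s\varphi|^2$.
\end{proof}

\subsection{The energy estimates}

The ratio $\alpha_+/\alpha_-$ may be very large or very small, so the first order terms of \eqref{KG} cannot be treated as errors directly. Let $\eta>0$ be small. Write $c_\pm=b_\pm+n_\pm$, where $n_\pm$ is the block which maps the second component to the first. After multiplying $\psi$ by a large constant, we may assume $\norm{n_\pm}\le\eta$. This leaves the diagonal blocks unchanged and multiplies the other bounds by a constant $C_\eta$. Put
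\[
Z_\pm=D_\pm V+b_\mp V,\qquad n_\pm Z_\pm=(Y_\pm,0).
\]
The first component of $Z_\pm$ is $D_\pm\varphi+O(|\varphi|)$, with a constant independent of $\eta$. The equation becomes
\begin{equation}\label{Zeq}
D_\mp Z_\pm+(mS\varphi+Y_\mp,0)=O_\eta\big(|Z_\pm|+|V|+|f|\big).
\end{equation}
The vector $Y_\mp$ depends only on the second component of $Z_\mp$, whose equation contains neither $m$ nor $Y_\pm$. Hence
\begin{equation}\label{Yeq}
|Y_\mp|\le\eta|Z_\mp|,\qquad|D_\pm Y_\mp|\le C_\eta\big(|Z_\mp|+|V|+|f|\big).
\end{equation}
Let
\[
\Pi=m\langle S\varphi,\varphi\rangle+\mu|\varphi|^2+\gamma^2|V|^2,\qquad\Pi_\pm=\Pi+2\re\langle Y_\mp,\varphi\rangle .
\]
We take the inner product of \eqref{Zeq} with $2Z_\pm$, and move $D_\pm$ off $\varphi$ in the terms containing $mS\varphi$ and $Y_\mp$. By \eqref{Yeq} and the bound on $f$,
\begin{equation}\label{ident}
\begin{aligned}
D_\mp|Z_\pm|^2+D_\pm\Pi_\pm\le{}&(D_\pm m)\langle S\varphi,\varphi\rangle+(D_\pm\mu)|\varphi|^2+2\mu|\varphi||Z_\pm|\\
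&+C_\eta\big(\gamma|Z_\pm|^2+\gamma\Pi+|Z_\mp||\varphi|+f_*(|Z_\pm|+|\varphi|)\big).
\end{aligned}
\end{equation}
This leads to the following estimate.

\begin{proposition}\label{prop.KG}
Let $\mathfrak e(t)^2=\int_{I_t}(|\D_tV|^2+|\D_sV|^2+|V|^2)\,ds$. There is $N$, depending only on $\mathfrak a$, $\delta$ and $M$, such that for all large $\lambda$ the solutions of \eqref{KG} satisfy
\[
\mathfrak e(t_1)\le\lambda^N\Big(\mathfrak e(t_0)+\int_{t_0}^{t_1}\norm{f_*}_{L^2(I_t)}\,dt\Big).
\]
\end{proposition}

\begin{proof}
We multiply \eqref{ident} by $e^{-\Psi}\alpha_\pm$ and add the two inequalities. The left side is then compared with $D_+\mathcal F_++D_-\mathcal F_-$, where
\[
\mathcal F_\pm=e^{-\Psi}\big(\alpha_\mp|Z_\mp|^2+\alpha_\pm\Pi_\pm\big).
\]
We omit the common factor $e^{-\Psi}$ and list the terms which bound $D_+\mathcal F_++D_-\mathcal F_-$. By \eqref{Psi}, the derivatives of the weight, applied to $|Z_\pm|^2$ and $\Pi$, give at most $-G/2$, where
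\[
G=\sum_\pm\alpha_\pm p_\mp|Z_\pm|^2+p\,\Pi .
\]

(a) By \eqref{Dalpha}, $|D_\mp\alpha_\pm|\lesssim\alpha_\pm(h+\kappa_\mp)$ and $|D_\pm\alpha_\pm|\lesssim h+\alpha_\pm\kappa_\pm$. So the derivatives of $\alpha_\pm$, applied to $|Z_\pm|^2$ and $\Pi$, give $O(G/C_1)$.

(b) By \eqref{Xm}, the terms with $Xm$ and $X\mu$ give $O\big(G/C_1+p|\varphi|^2/(C_2\ell)\big)$.

(c) We have $\mu\lesssim(1+\kappa_+)(1+\kappa_-)\le p_+p_-/C_1^2$. Hence
\[
\alpha_\pm\mu|\varphi||Z_\pm|\lesssim C_1^{-1}\alpha_\pm\big(p_\mp|Z_\pm|^2+p_\pm\mu|\varphi|^2\big)\lesssim G/C_1 .
\]

(d) We have $e^\Psi|D_\pm(e^{-\Psi}\alpha_\pm)|\lesssim\alpha_\pm p_\pm+h\lesssim\min(p_\pm,p)$. So the terms with $\langle Y_\mp,\varphi\rangle$ are bounded by a multiple of
\[
\eta\sum_\pm\big(p_\pm\ell|Z_\mp|^2+p|\varphi|^2/\ell\big)\lesssim\eta\big(G+p|\varphi|^2/\ell\big).
\]

(e) Since $|Z_\mp||\varphi|\le\ell|Z_\mp|^2+|\varphi|^2/\ell$ and $\gamma\le h$, the second line of \eqref{ident} without the $f_*$ term gives at most $C_\eta C_2^{-1}(G+p|\varphi|^2/\ell)$.

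Now $|\D_s\varphi|\lesssim|Z_+|+|Z_-|+|\varphi|$. So Lemma \ref{lem.poincare} and \eqref{ellp} yield
\[
\int_{I_t}e^{-\Psi}p|\varphi|^2/\ell\,ds\le C(C_1)\int_{I_t}e^{-\Psi}G\,ds .
\]
We choose $C_1$ large, then $\eta$ small, and then $C_2$ large. After integration in $s$, the terms (a)--(e) are absorbed by $-G/2$.

Let $\mathfrak E(t)=\int_{I_t}(\mathcal F_++\mathcal F_-)\,ds$. For small $\eta$, Lemma \ref{lem.poincare} with $q=1$ shows that
\[
\mathfrak E\approx\int_{I_t}e^{-\Psi}\Big(\sum_\pm\alpha_\pm|Z_\pm|^2+\Pi\Big)ds .
\]
Thus $\lambda^{-N'}\mathfrak e^2\le\mathfrak E\le\lambda^{N'}\mathfrak e^2$ for a fixed $N'$. The boundary terms in $\dot{\mathfrak E}$ are $-2\mathcal F_+$ at the right endpoint of $I_t$ and $-2\mathcal F_-$ at the left one. They are nonpositive, because there $\mu\ge1/\ell$ and $2|\langle Y_\mp,\varphi\rangle|\le\eta(\ell|Z_\mp|^2+|\varphi|^2/\ell)$. We conclude that
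\[
\dot{\mathfrak E}\lesssim\norm{e^{-\Psi/2}f_*}_{L^2(I_t)}\,\mathfrak E^{1/2}.
\]
This proves the estimate between any two times in one interval of the subdivision. It extends to the closed interval since $\mathfrak e$ is continuous. The number of intervals is bounded, so the proposition follows.
\end{proof}

\section{A priori estimates in the degenerate case}\label{sec.apriori}

In this section we assume \eqref{A} and \eqref{T}. We consider smooth solutions of \eqref{lin} with $a$ replaced by $a+\eps$, where $0\le\eps\le\eps_0$ and $\eps_0$ is small. All estimates are uniform in $\eps$, and we write $a$ for $a+\eps$ in the localized equations. In Section \ref{sec.loc} we take
\[
\varrho=\lambda^{-1/2}\gamma^{1/4},\qquad\vartheta=c\lambda,
\]
with $c$ so small that $\norm{S-\sigma_0}\le|\sigma_0|/2$ in Lemma \ref{lem.freeze}. Then \eqref{locerr} becomes
\begin{equation}\label{locerr2}
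|f|\le C_K\Big[\gamma^{1/2}|V|+\big(\gamma^{3/4}|m|^{1/2}+\gamma^{1/4}\lambda^{1/2}|\D_ya|\big)|\varphi|+\lambda^{1-K}\norm u_1\Big].
\end{equation}

\subsection{The estimates near one point}

\begin{lemma}\label{lem.local}
For every $(t_*,y_*)\in[0,T]\times\Gamma$ there are $\delta>0$ and $N$ with the following property. If $|y_0-y_*|\le\delta/2$, if $[t_0,t_1]\subset[0,T]\cap[t_*-\delta,t_*+\delta]$, and if $\lambda$ is large in terms of $K$, then
\begin{equation}\label{local}
|Qu(t_1,0)|\le C_K\lambda^{N-K}\Big(\En_K(t_0)+\int_{t_0}^{t_1}\norm F_K\,dt+\sup_{[t_0,t_1]}\En_1\Big).
\end{equation}
The number $N$ does not depend on $K$.
\end{lemma}

\begin{proof}
\emph{Case 1: near $(t_*,0,y_*)$, the function $a(t,s,y)$ is positive, or is nonnegative and analytic.} Glaeser's inequality gives $|\D_ya|^2\lesssim a$ in a smaller neighbourhood. By \eqref{locerr2}, for large $\lambda$ the system \eqref{locsys} is of the form \eqref{KG}, with $z=(y_0,\eps)$, with $M$ independent of $K$, and with
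\[
f_*=|QF^\flat|+C_K\lambda^{1-K}\norm u_1 .
\]
Now \eqref{local} follows from Proposition \ref{prop.KG}, \eqref{Qprop}, \eqref{equiv} and the Sobolev inequality in $s$.

For $n\ge3$ we are always in Case 1. Let $n=2$. By \eqref{T}, $a\ge0$ wherever $b=0$. We are in Case 1 if $a(t_*,y_*)>0$, or if $b$ vanishes identically near $y_*$. If $b(y_*)\ne0$, Remark \ref{rem.2d} lets us replace $a$ by $1$ near $y_*$. If $(t_*,y_*)\in Z$ and $y_*$ is a simple zero of $b$, it lets us replace $a$ by $a(t,y_*)\ge0$. Both replacements lead to Case 1. Only the following case remains.

\emph{Case 2: $n=2$, $(t_*,y_*)\in Z$, and $b$ has a zero of finite order at least two at $y_*$.} Then $|b'|^2\lesssim|b|$ near $y_*$. Since $b(\Phi_sy)=b(y)\D_y\Phi_s(y)$, the difference $a(t,s,y)-a(t,y)$ is a smooth multiple of $b(y)$. By Remark \ref{rem.2d}, we may take $m=\lambda a(t,y_0)$, independent of $s$. Put
\[
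\beta=|b(y_0)|,\qquad L(t)=|a(t,y_0)|+\beta+1/\lambda .
\]
We first show that
\begin{equation}\label{intGlaeser}
\int_{t_0}^{t_1}\frac{|\D_ya(t,y_0)|}{L(t)^{1/2}}\,dt\lesssim\gamma^{1/2}.
\end{equation}
For small $r>0$, Taylor's formula gives
\[
r|\D_ya(t,y_0)|\le|a(t,y_0)|+a_-(t,y_0+r)+a_-(t,y_0-r)+Cr^2 .
\]
We integrate over $E_j=\{t:4^{-j}\le L(t)<4^{1-j}\}$, and use \eqref{T} with $|b(y_0\pm r)|\lesssim\beta+r^2$. Taking for $r$ a small multiple of $(4^{-j}|E_j|+\beta)^{1/2}$, we get
\[
\int_{E_j}|\D_ya|\,dt\lesssim2^{-j}|E_j|^{1/2}+\beta^{1/2}.
\]
Only $O(\gamma)$ of the sets $E_j$ are nonempty, and these have $4^{-j}\gtrsim\beta$. So the left side of \eqref{intGlaeser} is bounded by a multiple of $\sum_j(|E_j|^{1/2}+2^j\beta^{1/2})\lesssim\gamma^{1/2}$.

Next, we apply Lemma \ref{lem.freeze} to $-i\Bo$, with $f=b$ and $\sigma=\xi$. By \eqref{constraint} and $\lambda\varrho|b'(y_0)|\lesssim\gamma^{1/4}(\lambda\beta)^{1/2}$, we obtain for large $\lambda$
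\begin{equation}\label{tension}
\lambda\beta|\varphi|\le C_K\big(|\D_s\varphi|+\gamma^{1/2}|\varphi|+\lambda^{1-K}\norm u_1\big).
\end{equation}
With $I_t$ as in Section \ref{sec.KG}, let
\[
\mathfrak E=\int_{I_t}\big(|\D_tV|^2+|\D_sV|^2+|m|\langle S\varphi,\varphi\rangle+\gamma^2|V|^2\big)ds,\qquad \mathfrak Y=\mathfrak E^{1/2}+\lambda^{1-K}\sup_{[t_0,t_1]}\En_1 .
\]
By \eqref{tension}, $\big(\lambda\beta+(\lambda L)^{1/2}\big)\norm\varphi_{L^2(I_t)}\le C_K\mathfrak Y$. In \eqref{locsys} write $m=|m|-2\lambda a_-$, and take the inner product with $\D_tV$. Using \eqref{locerr2}, we find
\[
\dot{\mathfrak Y}\le\Big[C\gamma+\frac{C|m'|}{|m|+\gamma^2}+C_K\Big(\gamma^{3/4}+\frac{a_-(t,y_0)}\beta+\gamma^{1/4}\frac{|\D_ya|}{L^{1/2}}\Big)\Big]\mathfrak Y+\norm{QF^\flat}_{L^2(I_t)},
\]
where $C$ is independent of $K$, and $a_-/\beta$ is read as zero if $\beta=0$. The function $|m|$ has a bounded number of intervals of monotonicity, so the second term in the bracket has integral $O(\gamma)$. By \eqref{T} and \eqref{intGlaeser}, the term with $C_K$ has integral at most $C_K\gamma^{3/4}$, which is less than $\gamma$ for large $\lambda$. Gronwall's inequality thus costs a factor $\lambda^N$ with $N$ independent of $K$, and \eqref{local} follows as in Case 1.
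\end{proof}

\subsection{The estimates in Sobolev spaces}

By compactness, there are $\tau_0>0$ and $N$ such that \eqref{local} holds whenever $t_1-t_0\le\tau_0$, for all $y_0$ in a finite family of coordinate patches covering $\Gamma$. A Littlewood--Paley piece of $u$ of frequency $\lambda$ is a sum of $O(\lambda^n)$ terms $T_iu$, where $T_i\in\Sy$ and $T_i=T_i\Theta_{-1}+O(\lambda^{-\infty})$ for a suitable centre $(y_0,\xi_0)$. By \eqref{Qprop}, $|T_iu|\lesssim|Qu|+O(\lambda^{-\infty})|u|$. Given $r\ge1$, we take an integer $K\ge r+N+n+2$ and sum \eqref{local} over $i$ and over dyadic $\lambda$. The bounded frequencies are controlled by $\En_1$. We get
\[
\norm{W_\nu(t_1)}_{r+1/2}\approx\norm{u(t_1,0)}_{r+1}\le C_r\Big(\En_K(t_0)+\int_{t_0}^{t_1}\norm F_K\,dt+\sup_{[t_0,t_1]}\En_1\Big).
\]
We insert this in \eqref{crude} and remove the last term by Gronwall's inequality. This bounds $\En_r$ on $[t_0,t_0+\tau_0]$ with a loss $K-r$, which we may take independent of $r$. Repeating the argument on consecutive time intervals, we have proved the following.

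\begin{proposition}\label{prop.apriori}
Assume \eqref{A} and \eqref{T}. There is an integer $r_0$ such that, for all $r\ge0$, the smooth solutions of \eqref{lin} with $a$ replaced by $a+\eps$ satisfy, uniformly for $0\le\eps\le\eps_0$,
\begin{equation}\label{est}
\En_r(t)\le C_r\Big(\norm{W_0}_{r+r_0}+\norm{W_1}_{r+r_0}+\int_0^t\norm F_{r+r_0}\,d\tau\Big).
\end{equation}
\end{proposition}

\section{Construction of growing solutions}\label{sec.grow}

We now prove that \eqref{T} is necessary. For $(y_0,\xi_0)$ and $\varrho$ as in Section \ref{sec.loc}, let $u_0$ be the function $\chi(4(y-y_0)/\varrho)e^{i\xi_0\cdot y}$, normalized in $L^2(\Gamma)$.

\begin{lemma}\label{lem.grow}
Suppose that there are $\delta>0$ and a sequence of $(t_0,y_0,\xi_0,\varrho)$ in a fixed chart, with $\lambda=|\xi_0|\to\infty$ and $a(t_0,y_0)<0$, such that $\omega=(-a(t_0,y_0)|\xi_0|_g)^{1/2}$ satisfies
\begin{enumerate}
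\item[\rm(i)] $\lambda^{2\delta}\lesssim\lambda\varrho\lesssim\lambda^{-\delta}\omega^2$;
\item[\rm(ii)] $t_0+\lambda^\delta/\omega\le T$, and $a(t,s,y_0)=a(t_0,y_0)(1+O(\lambda^{-\delta}))$ if $t-t_0$ and $|s|$ lie in $[0,\lambda^\delta/\omega]$;
\item[\rm(iii)] $|\Bo u_0|\lesssim\lambda^{-\delta}\omega$.
\end{enumerate}
Then \eqref{lin} is not well-posed.
\end{lemma}

\begin{proof}
Assume that it is well-posed. Take a smooth function $k(\tau)$, equal to $0$ for $\tau\le0$ and to $e^\tau$ for $\tau\ge1$, and let $k_1=k''-k$. Let $W$ be the complex solution with zero initial data and
\[
F=\omega^2k_1(\omega(t-t_0))\,E(t,0)u_0 .
\]
By uniqueness, $W=0$ for $t\le t_0$. By the closed graph theorem, $\sup\En_1\le\lambda^{N_0}$ for some $N_0$ and all large $\lambda$.

Fix $K\ge N_0+2$ and take $\vartheta=\lambda^{1-\delta}$. By (i), \eqref{widths} holds, $\omega\gtrsim\lambda^{3\delta/2}$, and $Qu_0=u_0+O(\lambda^{-\infty})$. We consider \eqref{locsys} in the triangle $0\le t-t_0\le\tau_1-|s|$, where $\tau_1=K\gamma/\omega$.

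By \eqref{constraint}, the first component of $F^\flat$ is
\[
\omega^2k_1\,e^{s\Bo}R^{-1}\Lambda(\Lambda+1)^{-1}Ru_0=\omega^2k_1\big(u_0+O(\lambda^{-\delta/2})\big),
\]
where $\Lambda$ is taken at $s=0$ and we used (iii). Moreover $\mathbf F=\omega^2k_1\Hg f_1$ with $\norm{f_1}_{-1/2}\lesssim\norm{u_0}_{-1}\lesssim1/\lambda$. So the second component of $F^\flat$, which is $\omega^2k_1\Hg(\Lambda+1)^{-1}f_1$, is $O(\omega^2/\lambda)$. By (ii) and Lemma \ref{lem.freeze}, $mS=-\omega^2(1+O(\lambda^{-\delta/2}))$. Together with \eqref{locerr} and (i), these bounds give
\[
\big|D_+D_-V-\omega^2(\varphi+k_1u_0,0)\big|\le C_K\lambda^{-\delta/2}\omega\big(|D_+V|+|D_-V|+\omega|V|+\omega\big).
\]
The function $V_0=k(\omega(t-t_0))(u_0,0)$ makes the left side vanish, and $V-V_0$ has zero data at $t_0$. Put
\[
Y(t)=\sup_s\max_\pm|D_\pm(V-V_0)|+\omega\sup_s|V-V_0| .
\]
Integrating along the characteristics and along the lines $s=\mathrm{const}$, we obtain
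\[
Y(t)\le(1+C_K\lambda^{-\delta/2})\,\omega\int_{t_0}^tY\,d\tau+C_K\lambda^{-\delta/2}\omega e^{\omega(t-t_0)}.
\]
Hence $Y(t_0+\tau_1)\le C_K\gamma\lambda^{-\delta/2}\omega\lambda^K$. Since $|V_0(t_0+\tau_1)|=\lambda^K$, it follows that $|V(t_0+\tau_1,0)|\ge\lambda^K/2$ for large $\lambda$. This contradicts $|V|\le|U|\lesssim\lambda^{N_0}$.
\end{proof}

\begin{proposition}\label{prop.nec}
If \eqref{A} holds and \eqref{T} fails, then \eqref{lin} is not well-posed.
\end{proposition}

\begin{proof}
Suppose first that $a(t_0,y_0)<0$ at a point where $B(y_0)=0$ or $n\ge3$. We may assume $t_0<T$. Then $\omega\approx\lambda^{1/2}$. If $B(y_0)=0$, take any $\xi_0$ and $\varrho=\lambda^{-3/4}$, so that $|\Bo u_0|\lesssim\lambda\varrho=\lambda^{1/4}$. If $B(y_0)\ne0$ and $n\ge3$, choose coordinates on $\Gamma$ with $By_2=0$, and adjust $y_1$ so that $dS=dy$. Take $\xi_0=\lambda\,dy_2$ and $\varrho=\lambda^{-1/4}$, so that $|\Bo u_0|\lesssim1/\varrho=\lambda^{1/4}$. In both cases, Lemma \ref{lem.grow} applies with $\delta=1/10$.

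It remains to treat $n=2$ when $a\ge0$ wherever $b=0$. By compactness, there is a point $(t_*,y_*)$ such that the bound $\int_Ja_-\,dt\le C|b|$ fails on each of its neighbourhoods $J\times O$. This point lies in $Z$, and $y_*$ is an isolated zero of the analytic function $b$. We fix a small neighbourhood and apply Lemma \ref{lem.prep} in the variable $t$.

For $y\in O$, the function $a(\cdot,y)$ is then a real polynomial of bounded degree, times a factor which is comparable to one and has bounded derivative. Suppose that $a_-(\cdot,y)$ does not vanish on $J$. Among the boundedly many components of $\{t\in J:a<0\}$, take the one which contributes most to $\int_Ja_-\,dt$. Markov's inequality gives a subinterval $I$ and a number $\mu>0$ with
\begin{equation}\label{Markov}
-a\approx\mu\ \text{ and }\ |\D_ta|\lesssim\mu/|I|\ \text{ on }I,\qquad\mu|I|\approx\int_Ja_-(t,y)\,dt .
\end{equation}
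In particular, $\int_Ja_-\,dt$ is comparable to the supremum of $|I'|\inf_{I'}a_-$ over the intervals $I'\subset J$. This supremum is a definable function of $y$, and its quotient by $|b|$ is unbounded near $y_*$. By the power growth of definable functions, there are $\kappa\in(0,1)$ and a sequence $y_0\to y_*$ along which
\[
\mu|I|\gtrsim\beta^{1-\kappa},\qquad\beta=|b(y_0)|\to0 .
\]
Let $t_0$ be the left endpoint of $I$. Choose $\xi_0$ so that $\omega=\beta^{-\kappa/2}/|I|$, and put $\delta=\kappa/8$ and $\varrho=\mu\lambda^{-\delta}$. Then
\[
\lambda\approx\frac{\omega^2}\mu=\frac{\beta^{-\kappa}\mu}{(\mu|I|)^2},\qquad\beta^{-\kappa}\lesssim\lambda\lesssim\beta^{-2},\qquad\beta^{\kappa/2}\lesssim\lambda^{-2\delta}.
\]
We check the conditions of Lemma \ref{lem.grow}. First, $\lambda\varrho\approx\lambda^{-\delta}\omega^2\gtrsim\lambda^{3\delta}$, which gives (i). Next, $\lambda^\delta/\omega\lesssim\lambda^{-\delta}|I|$ and $|a(t,s,y_0)-a(t,y_0)|\lesssim\beta\lesssim\mu\beta^\kappa$. With \eqref{Markov}, this gives (ii). Finally, $a(t,y_*)\ge0$ implies $\mu\lesssim|y_0-y_*|$. So $\varrho\ll|y_0-y_*|$, and $|b|\approx\beta$ on the support of $u_0$. Thus
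\[
|\Bo u_0|\lesssim\lambda\beta+1\approx\omega\,\frac{\beta^{1-\kappa/2}}{\mu|I|}+1\lesssim\omega\beta^{\kappa/2},
\]
which gives (iii).
\end{proof}

\section{The main result}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a smooth bounded domain, and let $x,P,B$ be as in Section \ref{sec.lin}. Assume \eqref{A}. Then the linearized problem \eqref{lin} is well-posed if and only if \eqref{T} holds, that is,
\[
a\ge0\ \text{ on }[0,T]\times\Gamma\quad(n\ge3),\qquad\int_0^Ta_-(t,y)\,dt\le C|B(y)|\ \text{ on }\Gamma\quad(n=2).
\]
In this case there is an integer $r_0$ such that \eqref{est} holds for all $r\ge0$. For divergence-free data
\[
W_0,W_1\in H^{r+r_0}(\Omega),\qquad F\in L^1([0,T],H^{r+r_0}(\Omega)),
\]
the problem has a solution with $(W,\dot W,\Lie_BW)\in C([0,T],H^r(\Omega))$, which satisfies \eqref{est}. If moreover $Z$ is empty, then the estimate \eqref{noloss} without loss holds.
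\end{theorem}

\begin{proof}
The necessity of \eqref{T} is Proposition \ref{prop.nec}. Assume \eqref{T}. For $\eps>0$, the coefficient $a+\eps$ satisfies the hypothesis of Proposition \ref{prop.nondeg}. So smooth data give smooth solutions $W^\eps$. By Proposition \ref{prop.apriori} and the equation, all their derivatives are bounded uniformly in $\eps$. A subsequence converges to a smooth solution of \eqref{lin}. The estimate \eqref{est} with $\eps=0$ gives uniqueness on every interval $[0,T']$.

Smooth divergence-free fields are dense among the divergence-free fields of $H^r$, because $\Pdv$ is continuous on $H^r$. So \eqref{est} extends the solution map to Sobolev data. If $Z$ is empty, then Proposition \ref{prop.nondeg} applies to $a$ itself.
\end{proof}

\begin{remark}
For $n\ge3$, the linearization about an analytic solution of \eqref{mhd}--\eqref{bc} with $a(0,\cdot)>0$ is thus well-posed up to and including the first time at which $a$ vanishes. It remains so exactly as long as $a$ does not become negative.

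For $n=2$, the integral in \eqref{T} cannot be replaced by the pointwise bound $a_-\le C|B|$. Suppose that $a=t^2-y^2$ and $b=y^k$ near $y=0$, and that $b$ has no other zero. Then $\int_0^Ta_-\,dt=\frac23|y|^3$ for small $y$, and the problem is well-posed exactly for $k\le3$. For $k=3$, the frozen growth rate $a_-/|b|$ is unbounded.
\end{remark}

Finally, we show that the theorem cannot be freed from the loss or from \eqref{A}. The examples belong to the class of coefficients of Section \ref{sec.lin}. They are not solutions of the unforced system \eqref{mhd}, but describe a ball of fluid at rest in the force field $-a(t)x$.

\begin{proposition}\label{prop.sharp}
Let $\Omega$ be the unit ball, and let $x=y$, $B=0$ and $P=a(t)(1-|y|^2)/2$.
\begin{enumerate}
\item[\rm(i)] For $a(t)=t$, the conditions \eqref{A} and \eqref{T} hold, but \eqref{noloss} fails, and so does \eqref{est} with $r_0=0$.
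\item[\rm(ii)] There is a smooth function $a(t)\ge0$ for which \eqref{lin} is not well-posed.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $M_1=M_2=0$. If $Y_l$ is a homogeneous harmonic polynomial of degree $l\ge1$, then $W=z(t)\nabla Y_l$ solves the equation with $F=0$ exactly when $z''+la(t)z=0$.

(i) Let $z(0)=0$ and $z'(0)=1$. Then $z(t)=l^{-1/3}\mathsf z(l^{1/3}t)$, where $\mathsf z''+\tau\mathsf z=0$. By the asymptotics of the Airy functions, $\sup_{[0,T]}|z'|\approx l^{1/12}$, which is unbounded.

(ii) Let $\alpha(\tau)=1+\eta\cos2\tau$ with $\eta>0$ small. The Mathieu equation $\mathsf z''+\alpha\mathsf z=0$ has a Floquet multiplier of modulus greater than one. Take cutoffs $\chi_j\ge0$ with disjoint supports in $(0,T)$, equal to one on intervals of length $\approx j^{-2}$, and with $|\chi_j^{(k)}|\le C_kj^{2k}$. Then
\[
a(t)=\sum_{j\ge1}4^{-j^2}\chi_j(t)\,\alpha(2^jt)
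\]
is smooth and nonnegative. Let $l=4^{j^2+j}$. Where $\chi_j=1$, the equation for $z$ is the Mathieu equation in $\tau=2^jt$. So, for large $j$, its transfer matrix between two suitable times has an eigenvalue of modulus at least $\exp(c\,2^j/j^2)$. If the problem were well-posed, the closed graph theorem would bound the fundamental matrix by a power of $l$. Since its determinant is one, all transfer matrices would then be bounded by $\exp(Cj^2)$. This is a contradiction.
\end{proof}

\appendix
\section{Families of analytic functions}

We call a set or a function \emph{definable} if it is globally subanalytic. We use the following facts; see \cite{DM}. Semialgebraic sets, and restrictions of analytic functions to closed cubes, are definable. The class is closed under first order definitions, and so under differentiation and taking suprema. If $q(t,z)$ is definable, then for each $z$ its domain in $t$ splits into points and open intervals on which $q(\cdot,z)$ is $C^2$, monotone and of constant sign, and their number is bounded independently of $z$. Finally, a definable function which is unbounded as $y\to0^+$ has modulus at least $y^{-\kappa}$ for some $\kappa>0$ and all small $y>0$.

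The next lemma is the known version of the Weierstrass preparation theorem which allows the function to vanish identically for some values of the parameter.

\begin{lemma}\label{lem.prep}
Let $f(\sigma,z)$ be real analytic near $(0,z_*)$. There are an integer $d$, a number $\delta>0$, and a finite partition of a closed cube centred at $z_*$ into definable sets, on each of which
\[
f(\sigma,z)=\mathsf c(z)\,\mathsf e(\sigma,z,\mathsf v(z))\prod_{j=1}^k(\sigma-r_j(z)),\qquad|\sigma|\le3\delta .
\]
Here $k\le d$, and the product is a real polynomial. The functions $\mathsf c$, $\mathsf v$, $r_j$ are bounded and definable, with values in $\R$, $\R^{d+1}$, $\mathbb C$. The function $\mathsf e$ is positive and analytic, and $\mathsf e$, $1/\mathsf e$, $\nabla\mathsf e$ are bounded.
\end{lemma}

\begin{proof}
Write $f=\sum_if_i(z)\sigma^i$. The ring of analytic germs is Noetherian, and consequently \cite[Lemma 4.12]{DD} there is $d$ such that
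\[
f=\sum_{i\le d}f_i(z)\sigma^iv_i(\sigma,z),
\]
with analytic $v_i$ that do not vanish at $(0,z_*)$. Write $(f_0,\dots,f_d)=\mathsf c(z)\mathsf v(z)$ with $\mathsf c\ge0$ and $|\mathsf v|=1$, taking a fixed unit vector for $\mathsf v$ where $\mathsf c=0$. For every unit vector $\mathsf v$, the function $\sum_{i\le d}\mathsf v_i\sigma^iv_i(\sigma,z_*)$ vanishes at $\sigma=0$ to order at most $d$. So the Weierstrass preparation theorem applies to $\sum_{i\le d}\mathsf v_i\sigma^iv_i(\sigma,z)$ near each point $(0,z_*,\mathsf v)$. Finitely many of the resulting neighbourhoods cover the unit sphere. We partition the cube according to the neighbourhood which contains $\mathsf v(z)$, move the sign of the nonvanishing factor into $\mathsf c$, and order the roots lexicographically.
\end{proof}

\end{document}
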